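\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\on}{\operatorname}
\newcommand{\scal}{\on{scal}}
\newcommand{\Ric}{\on{Ric}}
\newcommand{\ch}{\on{ch}}
\newcommand{\vol}{\on{vol}}
\newcommand{\U}{\on{U}}
\newcommand{\SU}{\on{SU}}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}

\begin{document}

\title{On the extremality of odd-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
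A theorem of Goette-Semmelmann says that a closed manifold with non-negative curvature operator and non-zero Euler characteristic is area-extremal for scalar curvature. For spheres of odd dimension the corresponding statement is an open problem. We prove it for every metric admitting a totally geodesic hypersurface of non-zero Euler characteristic. In particular, every metric of positive curvature operator that is invariant under a reflection is area-rigid. We also prove it for all Berger spheres with non-negative curvature operator, and for a class of convex hypersurfaces in compact symmetric spaces. The case of an arbitrary metric is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}

\section{Introduction}

A well-known theorem of Llarull \cite{ll} says that the round sphere cannot be enlarged without lowering its scalar curvature somewhere, even if size is measured only by areas. To state this property in general, let $(N,g_0)$ be a closed connected spin manifold. Consider smooth maps $f\colon M\to N$ of non-zero degree, from a closed connected Riemannian spin manifold $(M,g)$ of the same dimension, such that
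\begin{equation}\label{eq:comp}
|f_*v\wedge f_*v'|\le |v\wedge v'|,\qquad \scal_g\ge \scal_{g_0}\circ f
\end{equation}
for all tangent vectors $v,v'$ at a common point. Following Gromov \cite{gr}, one calls $g_0$ \emph{area-extremal} if \eqref{eq:comp} forces $\scal_g=\scal_{g_0}\circ f$, and \emph{area-rigid} if it forces $f$ to be a Riemannian covering.

Goette-Semmelmann \cite{gs} proved that $g_0$ is area-extremal if its curvature operator is non-negative and $\chi(N)\neq 0$. The Euler characteristic enters as the index of a twisted Dirac operator, and it is natural to ask whether this hypothesis is needed. It has just been removed for bi-invariant metrics on compact semisimple Lie groups \cite{ss}, and for all compact symmetric spaces \cite{sym}. Now, a closed simply connected irreducible manifold with non-negative curvature operator is a symmetric space, a K\"ahler manifold biholomorphic to $\C P^m$, or diffeomorphic to a sphere (see \cite{wi}). Among such manifolds, therefore, only the following case remains.

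\medskip
\noindent\emph{Is every metric with non-negative curvature operator on an odd-dimensional sphere area-extremal?}
\medskip

Besides the round metric, a positive answer is known for strictly convex hypersurfaces in Euclidean space, by Li-Su-Wang \cite{lsw}. In dimension $4k+1$, Listing \cite{li} replaced $\chi(N)$ with the Kervaire semi-characteristic. Being a mod $2$ index, this does not detect maps of even degree, and it has no counterpart in dimension $4k+3$. Warped products over round spheres are treated by B\"ar-Brendle-Hanke-Wang \cite{bbhw}, for maps that do not increase lengths.

In this paper we answer the question for all metrics admitting a closed totally geodesic hypersurface $\Sigma$ with $\chi(\Sigma)\neq0$ (Theorem \ref{th:wall}). No pinching and no embedding into a model space are required. For instance, every metric of positive sectional curvature on $S^3$ that is invariant under a reflection is area-rigid. The idea is that the spinor bundle of $N$ splits along $\Sigma$ into two parallel half-spin bundles. We cut it open along $\Sigma$ and glue it back with a phase on one of the two summands. This does not change the curvature. As the phase runs once around the circle, however, the twisted Dirac operator on $M$ has spectral flow
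\begin{equation}\label{eq:sf}
\pm\tfrac12\,\chi(\Sigma)\deg(f).
\end{equation}
Thus the Euler characteristic of $\Sigma$ takes over the role of that of $N$.

Our second topic is a criterion which applies when no such hypersurface is available. It asks for a deformation of the Levi-Civita connection on $TN\oplus\R$ to a flat connection, through connections of smaller curvature. We construct these deformations for all Berger spheres with non-negative curvature operator, however collapsed (Theorem \ref{th:berger}), and for a class of convex hypersurfaces in compact symmetric spaces (Theorem \ref{th:convex}). It follows that the normal homogeneous spheres
\[ \SU(k)/\SU(k-1),\qquad \U(k)/\U(k-1),\qquad \Sp(k)/\Sp(k-1)\]
are area-rigid for $k\ge 3$. For normal homogeneous spaces $G/H$ with $\on{rank}H=\on{rank}G$, extremality is due to Goette \cite{go}. In our examples the ranks differ.

These results fall short of a complete answer: we do not know how to treat a general metric, even on $S^3$. Several of the ingredients are borrowed. The pointwise estimate is that of \cite{gs}. Spectral flow was used to produce small eigenvalues of Dirac operators by Vafa-Witten \cite{vw}, and in the present context by Li-Su-Wang \cite{lsw} and B\"ar \cite{ba}. For a convex hypersurface in Euclidean space, the loop of connections in Section \ref{sec:flat} is essentially theirs. The relation between spectral flow and re-gluing along a hypersurface is also classical; see \cite{bw}. What appears to be new is the use of such a re-gluing for sharp curvature estimates, together with the two deformations in Section \ref{sec:flat}.

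{\small\tableofcontents}

\section{Review of the Dirac operator method}

From now on $N$ is diffeomorphic to $S^n$, where $n=2m+1\ge 3$, and $g_0$ is a metric on $N$ with non-negative curvature operator. We write $R^N$ for its curvature tensor and $\scal_0$ for its scalar curvature. We fix a map $f\colon (M,g)\to (N,g_0)$ of non-zero degree satisfying \eqref{eq:comp}. A linear map $L$ is \emph{area non-increasing} if $\|\wedge^2L\|\le 1$.

\subsection{Curvature tensors}
An algebraic curvature tensor on a Euclidean vector space $W$ is a symmetric bilinear form $R$ on $\wedge^2W$ satisfying the first Bianchi identity. Signs are such that $R(v\wedge v',v\wedge v')$ is the sectional curvature, for orthonormal $v,v'$. If $R\ge 0$, we may write $R=\sum_a\om_a\otimes\om_a$ with $\om_a\in\wedge^2W^*$. Then
\begin{equation}\label{eq:bianchi}
\sum_a\om_a\wedge\om_a=0,\qquad \scal(R)=2\sum_a|\om_a|^2 .
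\end{equation}
For a linear map $L\colon V\to W$, the pull-back $L^*R$ is again a non-negative algebraic curvature tensor. We write $R_L=\sum_aL^*\om_a\otimes\om_a$ for the pull-back in the first factor only, and use the same notation for any $2$-form with values in $\wedge^2W^*$.

Let $\sS_V,\sS_W$ be complex spinor modules, with Clifford actions $c$ satisfying $c(v)^2=-|v|^2$. An element $F=\sum_a\alpha_a\otimes\beta_a$ of $\wedge^2V^*\otimes\wedge^2W^*$ defines a self-adjoint operator
\[ \K(F)=-\tfrac12\sum_a c(\alpha_a)\otimes c(\beta_a)\]
on $\sS_V\otimes\sS_W$.

\begin{lemma}[Goette-Semmelmann]\label{lem:gs}
Let $R\ge0$ be an algebraic curvature tensor on $W$, and $L\colon V\to W$ a linear map. Then
\[ \|\K(R_L)\|\le\tfrac18\big(\scal(R)+\scal(L^*R)\big).\]
If $L$ is area non-increasing, with image contained in a subspace $W'$, then $\scal(L^*R)\le\scal(R|_{W'})$.
\end{lemma}

\begin{proof}
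The operators $X_a=c(L^*\om_a)\otimes1$ and $Y_a=1\otimes c(\om_a)$ are skew-adjoint and commute. Hence $\pm2X_aY_a\le-X_a^2-Y_a^2$. Since $c(\om)^2=-|\om|^2+c(\om\wedge\om)$ for every $2$-form $\om$, Equation \eqref{eq:bianchi} gives
\[ -\sum_aY_a^2=\tfrac12\scal(R),\qquad -\sum_aX_a^2=\tfrac12\scal(L^*R).\]
This proves the first inequality. For the second, let $w_i$ be an orthonormal basis of $W'$ consisting of eigenvectors of $LL^*$, with eigenvalues $\lambda_i^2$. Let $K_{ij}\ge0$ be the sectional curvature of the plane spanned by $w_i,w_j$. Then
\begin{equation}\label{eq:sing}
\scal(R|_{W'})-\scal(L^*R)=\sum_{i\neq j}(1-\lambda_i^2\lambda_j^2)K_{ij},
\end{equation}
and $\lambda_i\lambda_j\le1$ for $i\ne j$.
\end{proof}

\subsection{Twisted Dirac operators}
Let $E\to N$ be a Hermitian vector bundle, with a unitary connection of curvature $F^E$. The Dirac operator $D$ of $M$, twisted by $f^*E$, satisfies the Lichnerowicz formula
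\begin{equation}\label{eq:lich}
D^2=\nabla^*\nabla+\tfrac14\scal_g+\K,\qquad
\K=\sum_{i<j}c(e_i)c(e_j)\otimes F^E(f_*e_i,f_*e_j),
\end{equation}
where $e_i$ is a local orthonormal frame. By \eqref{eq:comp}, the norm of $\K$ is bounded by a dimensional constant times that of $F^E$. Suppose $E$ is the spinor bundle, or a half-spin bundle, of a Euclidean vector bundle with a metric connection of curvature $F$. Then $\K$ is the restriction of $\K(F_{df})$.

For the spinor bundle $\sS$ of $N$, with the Levi-Civita connection, Lemma \ref{lem:gs} gives
\begin{equation}\label{eq:defect}
\tfrac14\scal_g+\K\ \ge\ \delta,
\end{equation}
where $\delta$ is the continuous function
\[ \delta=\tfrac14\big(\scal_g-\scal_0\circ f\big)+\tfrac18\big(\scal_0\circ f-\scal((df)^*R^N)\big).\]
Both terms in this sum are non-negative. In each of the theorems below we will show that $\delta=0$, and then appeal to the following Lemma from \cite{gs}.

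\begin{lemma}\label{lem:rigid}
Suppose $\delta=0$. Then $\scal_g=\scal_0\circ f$. If furthermore
\begin{equation}\label{eq:ric}
\scal_0\cdot g_0>2\Ric_{g_0}>0,
\end{equation}
then $f$ is an isometry.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, let $\lambda_1\ge\cdots\ge\lambda_n$ be the singular values of $df$ at a given point. By \eqref{eq:sing}, we have $\lambda_i\lambda_j=1$ whenever $K_{ij}>0$. If $\lambda_1>1$, then $\lambda_i<1$ for all $i>1$, so that $K_{ij}=0$ for $i,j>1$. This means $\scal_0=2\Ric(w_1,w_1)$, contradicting \eqref{eq:ric}. Hence all $\lambda_i\le1$. Since $\Ric>0$, for each $i$ there exists $j$ with $K_{ij}>0$, and so $\lambda_i=1$. Thus $f$ is a local isometry, hence a covering, and $N$ is simply connected.
\end{proof}

Note that \eqref{eq:ric} holds if the sectional curvature of $g_0$ is positive.

\subsection{Spectral flow}
A unitary automorphism $u$ of $E\to N$ defines a vector bundle $\E_u\to S^1\times N$, obtained from $[0,1]\times E$ by gluing the two ends with $u$. Put
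\[ \deg(u)=\int_{S^1\times N}\ch(\E_u).\]
The sign of this number will play no role.

\begin{proposition}\label{prop:flow}
Let $\nabla^s$, $0\le s\le1$, be a piecewise smooth path of unitary connections on $E$ with $\nabla^1=u^{-1}\circ\nabla^0\circ u$. If $\deg(u)\neq0$, then at least one of the corresponding twisted Dirac operators $D^s$ on $M$ has a non-zero kernel.
\end{proposition}

\begin{proof}
By \cite[Theorem 7.4]{aps}, the spectral flow of the family $D^s$ is, up to sign, the index of the Dirac operator on $S^1\times M$ twisted by the pull-back of $\E_u$. The even rational cohomology of $S^1\times N$ is concentrated in degrees $0$ and $n+1$, and the $\widehat A$-genus of $S^1\times M$ is zero. Hence the index theorem gives
\[ \int_{S^1\times M}\widehat A(M)\,(\on{id}\times f)^*\ch(\E_u)=\deg(f)\deg(u)\neq0.\]
A family of invertible operators would have spectral flow zero.
\end{proof}

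\section{Totally geodesic hypersurfaces}

Let $\Sigma\subset N$ be a closed, connected, embedded, totally geodesic hypersurface. Since $N$ is simply connected, $\Sigma$ is two-sided. Let $r$ be the signed distance from $\Sigma$, defined and smooth on a tubular neighborhood. For small $\eps>0$ put
\[ U_\eps=\{0<r<\eps\}.\]
We take the strip to lie on one side of $\Sigma$ in order that $\bigcap_\eps U_\eps=\emptyset$. No transversality of $f$ to $\Sigma$ will then be needed.

\subsection{A gauge transformation of the spinor bundle}
On the tubular neighborhood we have the orthogonal projection
\[ P=\tfrac12\big(1+\sqrt{-1}\,c(\partial_r)\big)\in\on{End}(\sS).\]
Along $\Sigma$, its image and kernel are the half-spin bundles $\sS^\pm_\Sigma$ of $\Sigma$. Choose a smooth function $\varphi\colon\R\to[0,1]$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$, and put $\varphi_\eps=\varphi(r/\eps)$. Then
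\begin{equation}\label{eq:u}
u_\eps=\exp\big(2\pi\sqrt{-1}\,\varphi_\eps P\big)=1+\big(e^{2\pi\sqrt{-1}\varphi_\eps}-1\big)P
\end{equation}
is equal to the identity outside a compact subset of $U_\eps$. It therefore extends to a unitary automorphism of $\sS$ over all of $N$.

\begin{lemma}\label{lem:degree}
We have $\deg(u_\eps)=\pm\frac12\chi(\Sigma)$.
\end{lemma}

\begin{proof}
Identify $U_\eps\cong(0,\eps)\times\Sigma$. Using parallel transport along the normal geodesics, identify $\sS|_{U_\eps}$ with the pull-back of $\sS^+_\Sigma\oplus\sS^-_\Sigma$, in such a way that $P$ is the projection to the first summand. The number $\deg(u_\eps)$ may be computed with any connection. Choose a connection $\nabla'$ on $\sS$ which, over $U_\eps$, is the pull-back of a direct sum connection. Then
\[ \nabla'+2\pi\sqrt{-1}\,s\,d\varphi_\eps\,P,\qquad 0\le s\le 1,\]
is a path from $\nabla'$ to $u_\eps^{-1}\circ\nabla'\circ u_\eps$. Viewed as a connection over $[0,1]\times N$, it has curvature $F'+2\pi\sqrt{-1}\,ds\wedge d\varphi_\eps\,P$, where $F'$ is the curvature of $\nabla'$. The top degree part of its Chern character form is that of $\pm ds\wedge d\varphi_\eps\wedge\ch(\sS^+_\Sigma)$. Hence
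\[ \deg(u_\eps)=\pm\int_\Sigma\ch(\sS^+_\Sigma).\]
The class $\ch(\sS^+_\Sigma)-\ch(\sS^-_\Sigma)$ is the Euler class of $\Sigma$, up to sign. The class $\ch(\sS_\Sigma^+)+\ch(\sS_\Sigma^-)$ is the restriction of $\ch(\sS)$, and so has integral zero, because $H^{n-1}(N,\Q)=0$. The Lemma follows.
\end{proof}

\subsection{The curvature of the loop}
Let $\nabla$ be the Levi-Civita connection on $\sS$, with curvature $F$. Write $u_\eps^{-1}\circ\nabla\circ u_\eps=\nabla+a_\eps$, and consider the affine path
\begin{equation}\label{eq:path}
\nabla^{\eps,s}=\nabla+s\,a_\eps,\qquad 0\le s\le1.
\end{equation}
The $1$-form $a_\eps$ has size $1/\eps$. The point is that the curvature nevertheless stays bounded.

\begin{lemma}\label{lem:bounded}
The connection $\nabla^{\eps,s}$ coincides with $\nabla$ outside $U_\eps$. Its curvature is bounded by a constant independent of $\eps$ and $s$.
\end{lemma}

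\begin{proof}
The first claim is clear. Since $\nabla+a_\eps$ has curvature $u_\eps^{-1}Fu_\eps$, the curvature of $\nabla^{\eps,s}$ is
\[ (1-s)F+s\,u_\eps^{-1}Fu_\eps-s(1-s)\,a_\eps\wedge a_\eps.\]
It therefore suffices to bound $a_\eps\wedge a_\eps$. By \eqref{eq:u} we have $a_\eps=a'+a''$, with
\[ a'=2\pi\sqrt{-1}\,d\varphi_\eps\,P,\qquad a''=\big(e^{2\pi\sqrt{-1}\varphi_\eps}-1\big)u_\eps^{-1}\,\nabla P.\]
Here $a'\wedge a'=0$ and $|a'|=O(\eps^{-1})$. On the other hand, $\nabla P$ is Clifford multiplication by $\frac12\sqrt{-1}\,\nabla\partial_r$. The Hessian $\nabla\partial_r$ of $r$ vanishes along $\Sigma$, because $\Sigma$ is totally geodesic. Hence $|a''|=O(\eps)$ on $U_\eps$, and
\[ a_\eps\wedge a_\eps=a'\wedge a''+a''\wedge a'+a''\wedge a''=O(1).\qedhere\]
\end{proof}

\subsection{Extremality}

\begin{theorem}\label{th:wall}
Let $g_0$ be a metric with non-negative curvature operator on $S^n$, where $n\ge3$ is odd. Suppose there is a closed, connected, embedded, totally geodesic hypersurface $\Sigma$ with $\chi(\Sigma)\ne0$. Then $g_0$ is area-extremal. If \eqref{eq:ric} holds, then $g_0$ is area-rigid.
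\end{theorem}

\begin{proof}
By Lemma \ref{lem:rigid}, it suffices to show $\delta=0$. Let $V_\eps=f^{-1}(U_\eps)$. These open sets decrease to the empty set as $\eps\to0$, hence $\vol(V_\eps)\to0$.

By Lemma \ref{lem:degree}, Proposition \ref{prop:flow} applies to the path \eqref{eq:path}, whose spectral flow is \eqref{eq:sf}. For each $\eps$ we thus obtain a parameter $s$ and a spinor $\psi_\eps$ of $L^2$-norm $1$, which is harmonic for the Dirac operator twisted by $\nabla^{\eps,s}$. Outside $V_\eps$, the curvature term in \eqref{eq:lich} satisfies \eqref{eq:defect}. On $V_\eps$, Lemma \ref{lem:bounded} gives
\[ \tfrac14\scal_g+\K\ge\delta-C,\]
with $C$ independent of $\eps$.

Put $h_\eps=|\psi_\eps|$. We integrate \eqref{eq:lich}, and use Kato's inequality $|dh_\eps|\le|\nabla\psi_\eps|$, followed by the H\"older and Sobolev inequalities on $M$:
\[
\begin{split}
\|dh_\eps\|^2_{L^2}+\int_M\delta\,h_\eps^2
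&\le C\int_{V_\eps}h_\eps^2
\le C\vol(V_\eps)^{2/n}\,\|h_\eps\|^2_{L^{2n/(n-2)}}\\
&\le C'\vol(V_\eps)^{2/n}\big(\|dh_\eps\|_{L^2}^2+1\big).
\end{split}
\]
Since $\delta\ge0$, it follows that $\|dh_\eps\|_{L^2}\to0$ and $\int_M\delta h_\eps^2\to0$. The manifold $M$ is connected, so the Poincar\'e inequality shows that $h_\eps$ converges in $L^2$ to the constant $\vol(M)^{-1/2}$. Therefore $\int_M\delta=0$, and so $\delta=0$.
\end{proof}

\begin{remark}
If the curvature operator of $g_0$ is positive, then both $\chi(\Sigma)\neq0$ and \eqref{eq:ric} are automatic. Indeed, $\Sigma$ then has positive curvature operator, so that it is a real homology sphere of even dimension \cite{gm}.

The fixed point set of an isometry is totally geodesic. Hence every metric of positive curvature operator on $S^n$ that is invariant under the reflection in an equator is area-rigid. For $n=3$, positivity of the curvature operator just means positive sectional curvature. No symmetry is assumed for $M$ or for $f$.
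\end{remark}

\section{Deformations to flat connections}\label{sec:flat}

\subsection{A criterion}
Consider the Euclidean vector bundle $W=TN\oplus\R e$ of even rank $n+1$, where $e$ is a unit section. A symmetric endomorphism $A$ of $TN$ defines a metric connection on $W$,
\begin{equation}\label{eq:conn}
\nabla^A_x(y+he)=\nabla_xy+hAx+\big(dh(x)-g_0(Ax,y)\big)e.
\end{equation}
The $\wedge^2TN$-component of its curvature is $R^N-A\wedge A$, where $A\wedge A$ is the algebraic curvature tensor defined by $\wedge^2A$. The remaining component is the Codazzi tensor $d^\nabla A$. The latter vanishes if $A$ is a constant multiple of the identity.

A flat metric connection on $W$ has a parallel trivialization, since $N$ is simply connected. In this trivialization $e$ becomes a map $N\to S^n$, which we call the \emph{Gauss map} of the connection.

\begin{definition}
A metric connection on $W$, with curvature $F$, is \emph{subcritical} if
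\[ \|\K(F_L)\|<\tfrac14\scal_0(y)\]
for all $y\in N$ and all area non-increasing linear maps $L\colon\R^n\to T_yN$.
\end{definition}

\begin{proposition}\label{prop:crit}
Let $\nabla^{(s)}$, $0\le s\le1$, be a piecewise smooth path of metric connections on $W$. Suppose that
\begin{enumerate}
\item $\nabla^{(0)}$ is the connection \eqref{eq:conn} with $A=0$,
\item $\nabla^{(s)}$ is subcritical for all $s>0$,
\item $\nabla^{(1)}$ is flat, with Gauss map of non-zero degree.
\end{enumerate}
Then $g_0$ is area-extremal. If \eqref{eq:ric} holds, then $g_0$ is area-rigid.
\end{proposition}

\begin{proof}
Let $\sS^\pm$ be the half-spin bundles of $W$, with the induced connections $\nabla^{(s),\pm}$. The unitary isomorphism $c(e)\colon\sS^+\to\sS^-$ is parallel for $s=0$. We obtain a path of connections on $\sS^+$ by first following $\nabla^{(s),+}$ from $s=1$ to $s=0$, and then following $c(e)^{-1}\circ\nabla^{(s),-}\circ c(e)$ from $s=0$ to $s=1$.

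Use $\nabla^{(1)}$ to trivialize $W$ and $\sS^\pm$. Our path then runs from the trivial connection $d$ to $u^{-1}\circ d\circ u$, where $u$ is the composition of the Gauss map with the map $S^n\to\U(2^m)$ given by Clifford multiplication. The latter represents a generator of $\pi_n(\U)$ \cite{abs}. Hence $\deg(u)$ equals the degree of the Gauss map, up to sign.

By Proposition \ref{prop:flow}, one of the twisted Dirac operators along this path has a non-zero harmonic spinor $\psi$. For $s>0$, condition (2) and \eqref{eq:comp} show that $\frac14\scal_g+\K$ is positive definite, so this can only happen at $s=0$. At that parameter \eqref{eq:defect} holds, and \eqref{eq:lich} gives
\[ \|\nabla\psi\|_{L^2}^2+\int_M\delta\,|\psi|^2\le0.\]
Thus $|\psi|$ is a non-zero constant, and $\delta=0$. Now apply Lemma \ref{lem:rigid}.
\end{proof}

\subsection{Berger spheres}
Let $k\ge2$ and $n=2k-1$. Write the round metric on $S^{2k-1}$ as $g^H+g^V$, according to the horizontal and vertical subspaces of the Hopf fibration over $\C P^{k-1}$. The Berger metrics are
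\[ b_t=g^H+t\,g^V,\qquad t>0.\]
Let $R^H$ be the pull-back of the curvature tensor of the Fubini-Study metric of holomorphic sectional curvature $4$. Let $I_t$ be the tensor of constant sectional curvature $1$ for the metric $b_t$. By O'Neill's formulas \cite[Chapter 9]{be}, the curvature tensor of $b_t$ is
\begin{equation}\label{eq:berger}
R_t=(1-t)R^H+t\,I_t .
\end{equation}
The curvature operator of $R^H$ is non-negative. Its largest eigenvalue is $2k$, attained on the K\"ahler form, and $\scal(R^H)=4k(k-1)$. Hence $R_t\ge0$ if and only if $t\le\frac{2k}{2k-1}$, and
\[ \scal(R_t)=4k(k-1)-2(k-1)t .\]

\begin{theorem}\label{th:berger}
The Berger metric $b_t$ on $S^{2k-1}$ is area-extremal whenever its curvature operator is non-negative, that is, for $0<t\le\frac{2k}{2k-1}$. If $k\ge3$, it is area-rigid for all these $t$.
\end{theorem}

\begin{proof}
Take $g_0=b_t$. We first note that
\begin{equation}\label{eq:small}
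|1-t|\,\scal(R^H)<\scal_0 .
\end{equation}
For $t\le1$ this is immediate from \eqref{eq:berger}. For $t>1$ it is equivalent to $t<\frac{4k}{2k+1}$, which holds since $\frac{2k}{2k-1}<\frac{4k}{2k+1}$ for $k\ge 2$. We construct the path of Proposition \ref{prop:crit} in two steps.

\smallskip
\noindent{\bf Step 1.} Take the connections \eqref{eq:conn} with $A=s\cdot\on{id}$, for $0\le s\le\sqrt t$. Their curvature is
\[ R_t-s^2I_t=\Big(1-\frac{s^2}{t}\Big)R_t+\frac{s^2}{t}\,(1-t)R^H.\]
Apply Lemma \ref{lem:gs} separately to the non-negative tensors $R_t$ and $R^H$, extended by zero to $W$. For area non-increasing $L$, the norm of the curvature term is at most
\[ \frac14\Big(1-\frac{s^2}{t}\Big)\scal_0+\frac14\,\frac{s^2}{t}\,|1-t|\,\scal(R^H).\]
By \eqref{eq:small}, these connections are subcritical for $s>0$.

\smallskip
\noindent{\bf Step 2.} Let $\tau$ run from $t$ to $1$. Take the connection \eqref{eq:conn} for the metric $b_\tau$, with $A=\sqrt\tau\cdot\on{id}$. Transport it to $W$ by the isometry
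\[ (TN,b_\tau)\oplus\R e\to(TN,b_t)\oplus\R e\]
which rescales the vertical subspace, and is the identity on horizontal vectors and on $e$. For $\tau=t$ this is the last connection of Step 1. By \eqref{eq:berger}, its curvature is $R_\tau-\tau I_\tau=(1-\tau)R^H$. This tensor is horizontal in all of its arguments, so it is unchanged by the isometry. Since $|1-\tau|\le|1-t|$, Lemma \ref{lem:gs} and \eqref{eq:small} show that these connections are subcritical.

\smallskip
For $\tau=1$ we arrive at the standard flat connection on $T\R^{2k}|_{S^{2k-1}}$, with $e$ the position vector. Its Gauss map is the identity. Hence Proposition \ref{prop:crit} applies.

Finally, the Ricci eigenvalues of $b_t$ are $2(k-1)t$ in the vertical direction and $2(k-t)$ in the horizontal directions. For $k\ge3$ we have $t\le\frac65$, and both eigenvalues are positive and less than $\frac12\scal_0=(k-1)(2k-t)$. This is \eqref{eq:ric}.
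\end{proof}

\begin{example}
Up to scale, the normal metrics on $\SU(k)/\SU(k-1)$ and $\U(k)/\U(k-1)$ defined by the trace form are $b_t$ with $t=\frac{k}{2(k-1)}$ and $t=\frac12$, respectively. Both are covered by the Theorem.
\end{example}

\subsection{Convex hypersurfaces in symmetric spaces}
Let $X$ be a simply connected compact symmetric space of even dimension $n+1\ge4$, with an Einstein symmetric metric, $\Ric_X=\rho\,g_X$. Let $\kappa$ be the maximum of its sectional curvature. Recall that the curvature tensor $R^X$ is non-negative, and that the injectivity radius is $\pi/\sqrt\kappa$.

\begin{theorem}\label{th:convex}
Let $N\cong S^n$ be an embedded hypersurface in $X$, contained in a closed geodesic ball of radius $\pi/(2\sqrt\kappa)$. Suppose its shape operator $A$ is positive semi-definite and satisfies
\[ \sigma:=(\on{tr}A)^2-\on{tr}(A^2)>\rho .\]
Then the induced metric $g_0$ is area-extremal. If \eqref{eq:ric} holds, then $g_0$ is area-rigid.
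\end{theorem}

\begin{proof}
Identify $W=TX|_N$, with $e$ the unit normal, so that $\nabla^A$ is the restriction of the Levi-Civita connection of $X$. The Gauss equation reads $R^N=R^X|_{TN}+A\wedge A$. It shows that $R^N\ge0$, and that
\begin{equation}\label{eq:gauss}
\scal_0=\scal(R^X)-2\rho+\sigma .
\end{equation}
Again the path has two steps.

\smallskip
\noindent{\bf Step 1.} Take the connections $\nabla^{sA}$, for $0\le s\le1$. Let $T_s\in\on{End}(W)$ be the identity on $TN$, and multiplication by $s$ on $\R e$. Consider the algebraic curvature tensor
\[ R_s=T_s^*R^X+(1-s^2)\,A\wedge A\ \ge0\]
on $W$. By the Gauss and Codazzi equations, the curvature of $\nabla^{sA}$ is the restriction of $R_s$ to $\wedge^2TN$ in the first factor. We have
\[ \scal(R_s|_{TN})=\scal_0-s^2\sigma,\qquad \scal(R_s)=\scal_0-s^2\sigma+2s^2\rho.\]
Lemma \ref{lem:gs}, with $W'=T_yN$, bounds the norm of the curvature term by
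\[ \tfrac14\big(\scal_0-s^2(\sigma-\rho)\big).\]
Hence $\nabla^{sA}$ is subcritical for $s>0$.

\smallskip
\noindent{\bf Step 2.} Let $p$ be the center of the ball, and put $\phi_\tau(\exp_pv)=\exp_p(\tau v)$ for $0\le\tau\le1$. The singular values of $d\phi_\tau$ are equal to $\tau$, or have the form $\sin(\tau\theta)/\sin(\theta)$ with $0<\theta\le\pi/2$. Thus $\phi_\tau$ does not increase lengths. Identify $(\phi_\tau|_N)^*TX$ with $W$ by parallel transport along the radial geodesics, and take the pull-back connections as $\tau$ runs from $1$ to $0$.

For area non-increasing $L\colon\R^n\to T_yN$, the curvature term is $\K\big((R^X)_{L'}\big)$, where $L'=d\phi_\tau\circ L$. The map $L'$ is area non-increasing, and its image lies in a hyperplane. Since $X$ is Einstein, the restriction of $R^X$ to any hyperplane has scalar curvature $\scal(R^X)-2\rho$. By Lemma \ref{lem:gs} and \eqref{eq:gauss},
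\[ \big\|\K\big((R^X)_{L'}\big)\big\|\le\tfrac14\big(\scal(R^X)-\rho\big)<\tfrac14\scal_0.\]
So these connections are subcritical as well.

\smallskip
For $\tau=0$ the connection is flat, and its parallel trivialization extends to a trivialization of $TX$ over the open ball of radius $\pi/\sqrt\kappa$ around $p$. This ball is diffeomorphic to $\R^{n+1}$. The compact region in it bounded by $N$ is acyclic, by Alexander duality, and so has Euler characteristic $1$. By the Poincar\'e-Hopf theorem, the Gauss map has degree $\pm1$. Hence Proposition \ref{prop:crit} applies.
\end{proof}

\begin{example}
Let $X$ be the quaternionic projective space $\mathbb{H}P^k$ with $k\ge3$, or the Cayley plane, with sectional curvatures between $1$ and $4$. Put $(d,q)=(4k-4,3)$ in the first case and $(d,q)=(8,7)$ in the second, so that $\rho=d+4q$. The distance sphere of radius $r\le\pi/4$ has principal curvatures $\cot r\ge1$ with multiplicity $d$, and $2\cot 2r\ge0$ with multiplicity $q$. Hence
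\[ \sigma\ge d(d-1)>d+4q.\]
Its sectional curvature is positive, by the Gauss equation. Up to scale, its metric is $g^H+\cos^2(r)\,g^V$, relative to the corresponding Hopf fibration.

We conclude that the metrics $g^H+t\,g^V$ on $S^{4k-1}$, $k\ge3$, and on $S^{15}$ are area-rigid for $\frac12\le t\le1$. In the quaternionic case, $t=\frac12$ gives the normal metric on $\Sp(k)/\Sp(k-1)$.
\end{example}

\begin{remark}
For an arbitrary metric with positive curvature operator, the connections \eqref{eq:conn} with $A=s\cdot\on{id}$ are subcritical for small $s>0$, by Lemma \ref{lem:gs}. Thus the path in Proposition \ref{prop:crit} can always be started. We do not know whether it can always be continued to a flat connection.
\end{remark}

\end{document}
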